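\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\tmu}{\widetilde{\mu}}

\begin{document}

\title[Spectral coordinates from a trace identity]{A trace identity and the canonical spectral coordinates of the rational Calogero-Moser system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falqui and Mencattini proved that Sklyanin's spectral variables for the rational Calogero-Moser system are magnetic Darboux-Nijenhuis coordinates, and in particular canonical ones. We give a short self-contained proof, for both Poisson brackets and every coupling constant. The main step is a one-line evaluation of the $1$-form $\tr(X\,dL)$. It takes the place of the Hamiltonian reduction and of the theory of Nijenhuis function generators used in the earlier proofs.
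\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rational Calogero-Moser system (CM-system for short) describes $n$ points on a line with Hamiltonian
\begin{equation}\label{ham}
H=\frac12\sum_{i=1}^n p_i^2+g\sum_{i<j}\frac1{(x_i-x_j)^2}.
\end{equation}
Calogero solved its quantum version \cite{Ca71}, and Moser integrated the classical one by means of a Lax matrix $L$ \cite{Mo75}. Kazhdan, Kostant and Sternberg obtained it by Hamiltonian reduction from the free motion of a Hermitian matrix \cite{KKS78}. Its action-angle map and its self-duality were studied by Ruijsenaars \cite{Ru88} and, over the complex numbers, by Wilson \cite{Wi98}. A second Poisson bracket was found by Magri and Marsico \cite{MM96}, and was traced back to a Poisson pair on $T^*\mathfrak{gl}(n)$ in \cite{BFMOP10}.

In 2009 Sklyanin proposed a formula for variables $\tmu_k$ conjugate to the eigenvalues $\la_k$ of $L$ \cite{Sk09}. Falqui and Mencattini established it in a stronger form, which involves both brackets \cite[Proposition 4.4]{FM17}: the $\tmu_k$ arise from Darboux-Nijenhuis coordinates $(\la_k,\mu_k)$ by adding to the $\mu_k$ the gradient of a function of the eigenvalues. Their proof uses the projections of \cite{BFMOP10} and the theory of Nijenhuis function generators.

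The simplest proof of Sklyanin's formula known to us is due to G\"orbe \cite{Go16}; it was extended to cyclic quivers in \cite{GG18}. G\"orbe identifies the $\mu_k$ with the diagonal entries of the position matrix $X$ in an eigenbasis of $L$, and computes $\tmu_k-\mu_k$. The central fact, that these diagonal entries are conjugate to the eigenvalues, is taken from Hamiltonian reduction, by comparing two gauge slices. His paper deals with the repulsive case and with the first bracket.

Our aim is to prove the whole theorem of \cite{FM17} by differentiating the eigenvalue equation. Let $U$ be the matrix of eigenvectors of $L$, each scaled so that its entries add up to one. We shall see in one line that
\[
\sum_i x_i\,dp_i=\sum_k\mu_k\,d\la_k+c\,d\log\det U,\qquad c^2=-g.
\]
Thus $(\la_k,\mu_k)$ are canonical coordinates. The second bracket is then handled by the chain rule, and the passage to $\tmu_k$ by G\"orbe's computation. Only linear algebra and calculus are used, and no step depends on a cited result.

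\medskip
\emph{Outline of the paper:} Sections \ref{S2} and \ref{S3} contain the definitions. In Section \ref{S4} we construct the Darboux-Nijenhuis coordinates, deduce the theorem (Proposition \ref{main}) and compare the argument with its predecessors. We end with some consequences, among them an explicit generating function for Sklyanin's variables.

\section{Local coordinates on $\omega N$-manifolds}\label{S2}

Consider a $2n$-dimensional manifold with two compatible Poisson brackets $\{\cdot,\cdot\}_0$ and $\{\cdot,\cdot\}_1$, whose tensors are $P_0$ and $P_1$. If $P_0$ is invertible one speaks of an $\omega N$-manifold, with Nijenhuis tensor $N=P_1P_0^{-1}$.

\begin{defi}
Local coordinates $(\la_k,\mu_k)$ are \emph{Darboux-Nijenhuis (DN) coordinates} if
\begin{equation}\label{DN}
\{F,G\}_s=\sum_{k=1}^n\la_k^s\left(\frac{\partial F}{\partial\mu_k}\frac{\partial G}{\partial\la_k}-\frac{\partial F}{\partial\la_k}\frac{\partial G}{\partial\mu_k}\right),\qquad s=0,1.
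\end{equation}
Local coordinates $(\la_k,\tmu_k)$ are \emph{magnetic Darboux-Nijenhuis (MDN) coordinates} if $\tmu_k=\mu_k+f_k(\la_1,\dots,\la_n)$, where $(\la_k,\mu_k)$ are DN-coordinates and the $1$-form $\sum_k f_k\,d\la_k$ is closed.
\end{defi}

Condition \eqref{DN} says that the coordinates are canonical for $P_0$ and that $N$ multiplies $\partial/\partial\la_k$ and $\partial/\partial\mu_k$ by $\la_k$. MDN-coordinates are canonical too, because the closedness condition means that $\sum_k d\tmu_k\wedge d\la_k=\sum_k d\mu_k\wedge d\la_k$. We order each pair so that $\{\mu_k,\la_k\}_0=1$. This is the order imposed by the brackets \eqref{MM} below, already for $n=1$.

\section{The CM-system and its two brackets}\label{S3}

Fix a complex number $c\neq0$. The Calogero-Moser matrices are
\[
X=\diag(x_1,\dots,x_n),\qquad L_{ii}=p_i,\qquad L_{ij}=\frac{c}{x_i-x_j}\quad(i\ne j),
\]
and $\frac12\tr L^2$ is the Hamiltonian \eqref{ham} with $g=-c^2$. The values considered in \cite{FM17} are $c=1$ and $c=\sqrt{-1}$. Put $\e=(1,\dots,1)^T$ and $\x=X\e$. Since $[X,L]_{ij}=(x_i-x_j)L_{ij}$, we have
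\begin{equation}\label{comm}
[X,L]=c\,(\e\e^T-\Id).
\end{equation}

Let $M$ be the set of points $(x,p)\in\mathbb C^{2n}$ where the $x_i$ are distinct and $L$ has distinct eigenvalues. This is exactly where Sklyanin's formula makes sense. All statements are local on $M$, so we may take the eigenvalues $\la_1,\dots,\la_n$ and the eigenvectors to be holomorphic functions. The real cases follow by restriction, see Remark \ref{real}.

For $a\geq1$ set
\[
I_a=\frac1a\tr L^a,\qquad J_a=\tr(XL^{a-1}).
\]
The Magri-Marsico brackets $\{\cdot,\cdot\}_s$, $s=0,1$, are defined by their values on the functions $I_1,\dots,I_n,J_1,\dots,J_n$:
\begin{equation}\label{MM}
\begin{gathered}
\{I_a,I_b\}_s=0,\qquad \{J_a,I_b\}_s=\tr L^{a+b+s-2},\\
\{J_a,J_b\}_s=(b-a)\,J_{a+b+s-2}\quad(a\neq b).
\end{gathered}
\end{equation}
It is known that these $2n$ functions are local coordinates, that \eqref{MM} defines compatible Poisson brackets, and that $\{\cdot,\cdot\}_0$ is the canonical bracket of the variables $(x_i,p_i)$. We do not assume these facts, since they come out of the proof.

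\section{DN-coordinates from the trace identity}\label{S4}

Write $A^\vee$ for the adjugate of a matrix $A$. Following \cite{FM17}, define
\begin{equation}\label{mu}
\Delta(\la)=\det(\la-L),\qquad \mathcal G(\la)=\tr\big(X(\la-L)^\vee\big),\qquad
\mu_k=\frac{\mathcal G(\la_k)}{\Delta'(\la_k)}.
\end{equation}
Let $\Lambda=\diag(\la_1,\dots,\la_n)$. We begin by writing \eqref{comm} in an eigenbasis of $L$. This is the classical computation behind self-duality, see \cite{Ru88,Wi98} and \cite[Section 5]{BFMOP10}.

\begin{lem}\label{frame}
One can write $L=U\Lambda U^{-1}$ with $\e^TU=\e^T$ and $U^{-1}\e=\e$. The matrix $Z=U^{-1}XU$ then has entries
\[
Z_{kk}=\mu_k,\qquad Z_{jk}=\frac{c}{\la_k-\la_j}\quad(j\ne k).
\]
\end{lem}

\begin{proof}
For any $U$ with $L=U\Lambda U^{-1}$, conjugation of \eqref{comm} gives
\[
(\la_k-\la_j)Z_{jk}=c\,\big((U^{-1}\e)_j\,(\e^TU)_k-\delta_{jk}\big).
\]
For $j=k$ this reads $(U^{-1}\e)_k(\e^TU)_k=1$. So we can rescale the columns of $U$ to make $\e^TU=\e^T$, and then $U^{-1}\e=\e$. The case $j\ne k$ now gives $Z_{jk}$. Finally, if $E_k$ is the $k$-th diagonal matrix unit,
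\begin{equation}\label{adj}
(\la_k-L)^\vee=U(\la_k-\Lambda)^\vee U^{-1}=\Delta'(\la_k)\,UE_kU^{-1},
\end{equation}
whence $\mu_k=\tr(ZE_k)=Z_{kk}$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
One has
\begin{equation}\label{trace}
\sum_i x_i\,dp_i=\sum_k\mu_k\,d\la_k+c\,d\log\det U.
\end{equation}
Hence $\sum_i dx_i\wedge dp_i=\sum_k d\mu_k\wedge d\la_k$, and $(\la_k,\mu_k)$ are local coordinates on $M$.
\end{lem}

\begin{proof}
Put $\Omega=dU\,U^{-1}$. Differentiating $L=U\Lambda U^{-1}$ and $\e^TU=\e^T$, we get
\[
dL=U\,d\Lambda\,U^{-1}+[\Omega,L],\qquad \e^T\Omega=0.
\]
The second equation and \eqref{comm} give $[L,X]\,\Omega=c\,\Omega$. Since $X$ is diagonal and the trace is cyclic,
\[
\sum_i x_i\,dp_i=\tr(X\,dL)=\tr(Z\,d\Lambda)+\tr\big([L,X]\,\Omega\big)=\sum_k\mu_k\,d\la_k+c\tr\Omega .
\]
This is \eqref{trace}, because $\tr\Omega=d\log\det U$. Applying $d$ gives the equality of $2$-forms. As $\sum_i dx_i\wedge dp_i$ is nondegenerate, the $2n$ differentials $d\la_k,d\mu_k$ are independent.
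\end{proof}

\begin{prop}\label{DNprop}
The functions $(\la_k,\mu_k)$ are DN-coordinates for the brackets \eqref{MM}.
\end{prop}

\begin{proof}
Taking traces in the eigenbasis, we find
\begin{equation}\label{free}
I_a=\frac1a\sum_k\la_k^a,\qquad J_a=\sum_k\mu_k\la_k^{a-1}\qquad(a\ge1).
\end{equation}
The Jacobian of $(I_a,J_a)_{a\le n}$ with respect to $(\la_k,\mu_k)$ is block triangular, and both diagonal blocks are the Vandermonde matrix $(\la_k^{a-1})$. So these functions are local coordinates, and it suffices to check that the brackets \eqref{DN} take the values \eqref{MM} on them. Inserting \eqref{free} in \eqref{DN} gives $0$ for the pair $(I_a,I_b)$, while for the pairs $(J_a,I_b)$ and $(J_a,J_b)$ it gives
\[
\sum_k\la_k^{a+b+s-2}\qquad\text{and}\qquad(b-a)\sum_k\mu_k\la_k^{a+b+s-3}.
\]
These are the required values.
\end{proof}

In particular $\{\cdot,\cdot\}_0$ is the canonical bracket of $(x_i,p_i)$, by Lemma \ref{key}. Moreover, every linear combination of the two brackets is Poisson, since by \eqref{DN} it is a direct sum of brackets in two variables.

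\subsection{Sklyanin's formula}

The variables proposed by Sklyanin are
\begin{equation}\label{skl}
\tmu_k=\frac{\mathcal E(\la_k)}{\Delta'(\la_k)},\qquad \mathcal E(\la)=\x^T(\la-L)^\vee\e .
\end{equation}
We can now prove the theorem of Falqui and Mencattini.

\begin{prop}\label{main}
Near every point of $M$, the functions $(\la_k,\tmu_k)$ form a complete set of MDN-coordinates for the pair $\{\cdot,\cdot\}_0$, $\{\cdot,\cdot\}_1$. More precisely,
\begin{equation}\label{shift}
\tmu_k=\mu_k+\sum_{j\ne k}\frac{c}{\la_k-\la_j}.
\end{equation}
In particular, $\sum_k d\tmu_k\wedge d\la_k=\sum_i dx_i\wedge dp_i$.
\end{prop}

\begin{proof}
By Lemma \ref{frame}, $\x^TU=\e^TXU=\e^TUZ=\e^TZ$. Hence \eqref{adj} gives
\[
\tmu_k=\x^TUE_kU^{-1}\e=\e^TZE_k\e=\sum_j Z_{jk},
\]
which is \eqref{shift}. With $V=\prod_{j<k}(\la_k-\la_j)$, it follows that
\begin{equation}\label{exact}
\sum_k(\tmu_k-\mu_k)\,d\la_k=c\,d\log V .
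\end{equation}
This form is closed, and $(\la_k,\mu_k)$ are DN-coordinates by Proposition \ref{DNprop}.
\end{proof}

\begin{rem}\label{real}
Let $x$ and $p$ be real. If $c$ is real, all the coordinates above are real wherever the spectrum of $L$ is real. If $c$ is imaginary, $L$ is Hermitian and $M$ contains the whole real phase space. Indeed, a multiple eigenvalue would have an eigenvector $\psi\neq0$ with $\e^T\psi=0$, and \eqref{comm} would give $0=\psi^*[X,L]\psi=-c\,\psi^*\psi$. In this case $\la_k$ and $\mu_k$ are real, and the shift in \eqref{shift} is imaginary.
\end{rem}

\begin{rem}
Let us say what is borrowed and what has been removed. The identification $\mu_k=Z_{kk}$ and the evaluation of $\tmu_k$ from the entries of $Z$ are G\"orbe's \cite{Go16}; the column sum appears in this form in \cite{GG18}. The expressions \eqref{free} and their Jacobian occur in \cite[Section 5]{BFMOP10}, see also \cite{BGKM00}.

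The difference lies in Lemma \ref{key} and Proposition \ref{DNprop}. To know that $(\la_k,\mu_k)$ are canonical, the proof in \cite{Go16} needs the Marsden-Weinstein theorem for the $U(n)$-action on pairs of Hermitian matrices, the fact that each of two slices is a model of the quotient, and the reduced form on each slice. Lemma \ref{key} replaces all three, and involves no larger phase space, no quotient and no inverse spectral map. Its mechanism is a familiar one, which also underlies reduction: a point-dependent symmetry changes the Liouville form by the moment map paired with $dU\,U^{-1}$. The point is that here this term is visibly exact, so nothing else from that theory is required.

The second bracket is not treated in \cite{Go16}. In \cite{FM17} the DN property is obtained by showing that $\mathcal G$ is a Nijenhuis function generator and applying a general normalization criterion. Here it is the substitution of \eqref{free} in \eqref{DN}.
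\end{rem}

\subsection{Some consequences}

\subsubsection{A generating function}
Let $K$ be the matrix with rows $\e^T,\e^TL,\dots,\e^TL^{n-1}$. Since $\e^TL^aU=\e^T\Lambda^a$, the product $KU$ is a Vandermonde matrix, and $\det K\det U=V$. Combining \eqref{trace} and \eqref{exact} we obtain
\[
\sum_k\tmu_k\,d\la_k=\sum_i x_i\,dp_i+c\,d\log\det K .
\]
So Sklyanin's transformation is generated by the logarithm of an explicit rational function of the positions and momenta. The same determinant is a standard semi-invariant in quantum Hamiltonian reduction, see \cite[Section 4]{GGS09}.

\subsubsection{The relation between the two generators}
Since $\Delta''(\la_k)/\Delta'(\la_k)=2\sum_{j\ne k}(\la_k-\la_j)^{-1}$, formula \eqref{shift} says that
\[
\mathcal E(\la)=\mathcal G(\la)+\frac c2\,\Delta''(\la)
\]
at $\la=\la_1,\dots,\la_n$. Both sides are polynomials of degree less than $n$, so they coincide. This identity was conjectured in \cite{FM17} and first proved in \cite{Go16}.

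\subsubsection{The eigenvector form}
By \eqref{adj}, the polynomials $\e^T(\la-L)^\vee\e$ and $\Delta'(\la)$ agree at every $\la_k$, and so they too coincide. Either may therefore serve as the denominator in \eqref{skl}. Also $\tmu_k=\x^TUE_k\e$, and $UE_k\e$ is the eigenvector for $\la_k$ whose entries add up to one. This recovers the formula of \cite{FM17}
\[
\tmu_k=\frac{\x^T\psi_k}{\e^T\psi_k},\qquad L\psi_k=\la_k\psi_k,\quad\psi_k\ne0 .
\]

\end{document}
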